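\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}

\begin{document}
\begin{center}
\textbf{\huge Timescape constrained}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all conformally static spacetimes whose source is irrotational dust, allowing any cosmological constant and any velocity of the dust relative to the conformal Killing observers. They are Friedmann models, apart from self-similar solutions with $\Lambda=0$, which we classify. This extends the Ehlers-Geren-Sachs theorem to observers that are neither geodesic nor comoving. If the conformal factor is homogeneous at one instant, as in Balasin's realization of the timescape, we show without any assumption on the vorticity that it is homogeneous at all times.
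\end{abstract}

\section*{Introduction}

Wiltshire's timescape scenario \cite{Wil} attributes the apparent cosmic acceleration to the different rates of clocks in voids and in bound structures. As an exact setting for this idea Balasin \cite{Bal} proposed spacetimes with a timelike, hypersurface-orthogonal conformal Killing vector $\xi$. Locally these are
\begin{equation}
ds^{2}=a^{2}(\eta,x)\left(-d\eta^{2}+h_{ij}(x)dx^{i}dx^{j}\right),\qquad\xi=\partial_{\eta}.\label{metric}
\end{equation}
Observers following $\xi$ measure the redshift $1+z=a_{O}/a_{E}$. They can therefore all see an isotropic background, with a position-dependent temperature proportional to $1/a$. Balasin suggested dust as the source, and noted that it has to stream past these observers wherever $a$ depends on position. Whether Einstein's equations have such solutions was left open.

The theorem of Ehlers, Geren and Sachs \cite{EGS} and its extensions \cite{CB,Ras,Maa} do not decide this, since they take the observers to be geodesic or comoving with the matter. Tilted fluids were studied for geodesic observers in \cite{CM}, and inhomogeneous examples with several fluids were found in \cite{CCO}. Other classifications assume that the conformal motion preserves the flow lines \cite{CT}, that there are additional isometries \cite{G2}, or that light rays refocus globally \cite{SSW}. Closest to our problem is the work of van Elst and Ellis \cite{vEE} on quasi-Newtonian dust, which contains (\ref{metric}) as the case $\alpha=1/3$ of their ansatz for the lapse. They found that the exact constraints do not close at the first derivative level, and turned to the linearized theory. Linearization is misleading here: every growing mode of the Einstein-de Sitter model has a time-independent potential \cite{SW}, so it has the form (\ref{metric}) to first order.

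In the following we treat the exact equations
\begin{equation}
G_{ab}+\Lambda g_{ab}=\mu u_{a}u_{b},\qquad\mu>0,\label{ein}
\end{equation}
on a smooth connected spacetime, with the radiation as a test field. Our main result concerns irrotational dust, the matter model of the averaging scheme \cite{Buch} on which the timescape rests.

\medskip\noindent\textbf{Theorem 1.} \emph{Let a solution of (\ref{ein}) with irrotational $u$ admit a timelike, hypersurface-orthogonal conformal Killing vector $\xi$. Then either it is locally FLRW, or $\Lambda=0$ and $\xi$ is a proper homothety. In the second case, near every point of a dense open set, the metric is given by (\ref{ss})--(\ref{ssmetric}) below, and all these metrics occur.}

\medskip\noindent For the two kinds of conformal factor singled out in \cite{Bal} the assumption on the vorticity can be dropped.

\medskip\noindent\textbf{Theorem 2.} \emph{Let (\ref{metric}) solve (\ref{ein}) on a product $I\times\Sigma$.}

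\emph{(a) If $a=a_{0}(\eta)a_{1}(x)$, then $u$ is irrotational, so that Theorem 1 applies.}

\emph{(b) If $a$ is constant on one slice $\eta=\eta_{E}$, then $h$ has constant curvature, $a=a(\eta)$ everywhere, and $u$ is parallel to $\xi$.}

\medskip We first derive the integrability conditions of (\ref{ein}). They force the flow to align with the curvature, which reduces the problem to two variables. We then solve the reduced problem, and finally admit vorticity.

\section{Field equations in the frame of the conformal Killing vector}

We call a quantity \emph{static} if it does not depend on $\eta$. A prime denotes $\partial_{\eta}$. The derivative $D$, spatial indices and scalar products refer to $h$. Let $r_{ij}$ be one half of the Ricci tensor of $h$, with trace $\tau$ and trace-free part $E_{ij}$. The Weyl tensor of (\ref{metric}) vanishes exactly where $E$ does. We write $u=(\gamma/a)(\partial_{\eta}+v)$, with $V=|v|$ and $\gamma=(1-V^{2})^{-1/2}$, and put
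\[
\phi=\frac{1}{a},\quad\psi=\frac{a'}{a},\quad p=D\log\phi,\quad\nu=\frac{\mu a^{2}}{2},\quad n=\gamma^{2}\nu,\quad\lambda=\frac{\Lambda}{3}.
\]
Since $L_{\xi}g=2\psi g$, the vector $\xi$ is homothetic when $\psi$ is constant.

In terms of the Schouten tensor $\mathsf{P}_{ab}=\frac12(R_{ab}-\frac16Rg_{ab})$, equation (\ref{ein}) reads
\begin{equation}
\mathsf{P}_{ab}=\tfrac16\mu(g_{ab}+3u_{a}u_{b})+\tfrac12\lambda g_{ab}.\label{schouten}
\end{equation}
With $\hat g=\phi^{2}g$ we also have $\mathsf{P}=r-\frac{\tau}{6}\hat g+\phi^{-1}\hat\nabla\hat\nabla\phi-\frac12(p^{2}-\psi^{2})\hat g$. The field equations are therefore equivalent to (cf.\ \cite{Bal,vEE})
\begin{align}
D_{i}p_{j}&=-p_{i}p_{j}-r_{ij}+nv_{i}v_{j}+\beta h_{ij},\label{e1}\\
p'&=-D\psi=\psi p-nv,\label{e2}\\
\psi'&=\psi^{2}-n+\beta,\label{e3}\\
\beta&=\tfrac12(p^{2}-\psi^{2}+\lambda a^{2})+\tfrac13\nu+\tfrac16\tau.\label{e4}
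\end{align}
It is convenient to introduce
\[
F=p-\psi v,\qquad Z=p+\psi v,\qquad w=\frac{D(\phi\beta)}{\phi},\qquad\kappa=\frac{(\phi\beta)'}{\phi}+\frac{\psi\tau}{3},
\]
and the derivative $\DD_{i}=D_{i}+v_{i}\partial_{\eta}$, which acts along the rest space of the dust. The geodesic equation for the dust is
\begin{equation}
v'+v\cdot Dv=(1-V^{2})F.\label{geo}
\end{equation}

Let us turn to the integrability conditions. Equations (\ref{e1})--(\ref{e3}) say that
\begin{equation}
D_{i}D_{j}\phi+\phi r_{ij}=\phi nv_{i}v_{j}+\phi\beta h_{ij},\label{hess}
\end{equation}
$D\phi'=-\phi nv$ and $\phi''=\phi(n-\beta)$. The last two relations give
\begin{equation}
\phi w=D(\phi n)+(\phi nv)'.\label{w}
\end{equation}
Differentiating (\ref{hess}) with respect to $\eta$ and using (\ref{w}), we obtain
\begin{equation}
n\,\DD_{i}v_{j}=-\psi E_{ij}-w_{i}v_{j}-\kappa h_{ij}.\label{Dv}
\end{equation}
On scalars $[\DD_{i},\DD_{j}]=(\DD_{i}v_{j}-\DD_{j}v_{i})\partial_{\eta}$. Hence \emph{the dust is irrotational if and only if $w\wedge v=0$}. Contracting (\ref{Dv}) with $v^{i}$ and using (\ref{geo}) yields
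\begin{equation}
\nu(v'-F)=\psi Ev+(v\cdot w+\kappa)v.\label{vp}
\end{equation}

Next we apply $D_{k}$ to (\ref{hess}) and antisymmetrize in $k,i$. In three dimensions
\[
\phi^{-1}[D_{k},D_{i}]D_{j}\phi=-2p_{k}E_{ij}-\left(2Ep+\tfrac13\tau p\right)_{k}h_{ij}-(k\leftrightarrow i).
\]
Since $\phi nv$ is closed, the dust term contributes $\phi n(v_{i}\DD_{k}v_{j}-v_{k}\DD_{i}v_{j})$. With $y=w+\kappa v+2Ep$ the result is
\begin{equation}
D_{k}r_{ij}-D_{i}r_{kj}=Z_{k}E_{ij}+v_{k}w_{i}v_{j}+y_{k}h_{ij}-(k\leftrightarrow i).\label{cod}
\end{equation}
The left-hand side is static, and this is the source of the rigidity.

We will need (\ref{cod}) in components when $r=r_{0}h+S\,m\otimes m$, with $m$ a unit vector and $S\neq0$. Take a static orthonormal frame with $e_{1}=m$, let $A,B\in\{2,3\}$, and put $\Gamma=D_{m}m$ and $\omega_{A}=v_{1}w_{A}-v_{A}w_{1}$. The contracted Bianchi identity of $h$ gives $e_{A}(r_{0}+S)=2S\Gamma_{A}$. The components $(1,A,B)$ and $(A,1,1)$ then become
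\begin{align}
e_{1}(r_{0})\delta_{AB}-SD_{A}m_{B}&=(y_{1}-\tfrac13SZ_{1})\delta_{AB}+\omega_{A}v_{B},\label{cod1}\\
S\Gamma_{A}&=\tfrac23SZ_{A}+y_{A}-\omega_{A}v_{1}.\label{cod2}
\end{align}

\section{Alignment of the flow with the curvature}

In Sections 2--4 the dust is irrotational, and we prove that
\begin{equation}
d\psi=0\quad\mbox{wherever}\quad E\neq0.\label{claim}
\end{equation}
Suppose to the contrary that $E\neq0$ and $d\psi\neq0$ on an open set. We shrink this set freely, so that each function we examine vanishes either identically or nowhere. If $v$ vanished identically, (\ref{geo}) would give $p=0$ and (\ref{e1}) would give $E=0$. So we may assume $v\neq0$, and also $\psi\neq0$.

Write $w=qv$ and define
\[
b=\nu^{-1}\left(\psi Ev+(q+\kappa)v\right),\qquad G=\beta-\psi q/n.
\]
Equations (\ref{e1})--(\ref{e3}) and (\ref{w})--(\ref{vp}) give
\begin{gather}
v'=F+b-\frac{q}{n}v,\qquad Z'=2\psi p+\psi b+(G-2n)v,\label{t}\\
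\DD\log n=-b-2F+\frac{2q}{n}v,\qquad\DD\log\nu=b-2F,\label{Dn}\\
\DD_{i}p_{j}=-F_{i}p_{j}-r_{ij}+\beta h_{ij},\qquad\DD\psi=\beta v-\psi F,\label{Dp}\\
\DD_{i}Z_{j}=-F_{i}Z_{j}-\Big(1+\frac{\psi^{2}}{n}\Big)E_{ij}+Gv_{i}v_{j}+\Big(\beta-\frac{\tau}{3}-\frac{\psi\kappa}{n}\Big)h_{ij}.\label{DZ}
\end{gather}
We call the flow \emph{aligned} if $p$ and $Ev$ are both parallel to $v$. We will show that this is always the case.

\paragraph{The case $Z'=0$.}
Now $\DD Z=DZ$ is static. By (\ref{DZ}) its antisymmetric part is proportional to $F\wedge Z=2p\wedge Z$. Therefore
\[
0=p'\wedge Z=(\psi p-nv)\wedge(p+\psi v)=(\psi^{2}+n)\,p\wedge v.
\]
The density is positive, so $p$ is parallel to $v$. By (\ref{t}) the same holds for $b$, hence for $Ev$, and the flow is aligned.

\paragraph{The case $Z'\neq0$.}
In an eigenframe of $E$, the $\eta$-derivative of (\ref{cod}) gives $Z_{k}'E_{ii}+y_{k}'=0$ for $i\neq k$ (no sum). Hence $E=S(m\otimes m-h/3)$, with $Z'$ parallel to $m$. If $v$ is parallel to $m$, (\ref{t}) shows that the flow is aligned. We assume that it is not, and derive a contradiction.

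By (\ref{t}) both $p$ and $v'$ lie in the plane spanned by $m$ and $v$, so this plane is static. We choose the static frame such that $v=(X,Y,0)$ with $Y\neq0$; then $p_{3}=Z_{3}=0$. The component $c=Z_{2}$ is static, whereas $Z_{1}'\neq0$. With $P=\psi Y\neq0$ we have $p_{2}=c-P$ and $F_{2}=c-2P$.

Equation (\ref{cod2}) reads $S\Gamma_{2}=(q+\kappa+\frac23S\psi)Y$. Consequently
\[
b_{2}=\sigma(\Gamma_{2}-P),\qquad\sigma=S/\nu\neq0.
\]
Equation (\ref{cod1}) shows that $D_{A}m_{B}$ is proportional to $\delta_{AB}$ and that
\begin{equation}
F_{1}+\Gamma_{2}X/Y\quad\mbox{is static}.\label{F1}
\end{equation}
Let $\delta=e_{2}+Y\partial_{\eta}$ and $k=-e_{2}\cdot D_{3}e_{3}$. Since $m\cdot D_{2}e_{2}=m\cdot D_{3}e_{3}$, every vector field $U$ with $U_{3}=0$ satisfies $\delta(U_{2})=(\DD U)_{22}-(\DD U)_{33}+kU_{2}$. We apply this to $Z$, $p$ and $v$, and use (\ref{Dn}). In terms of $N=nY^{2}$ and the static function $c_{1}=e_{2}(c)+c^{2}-kc$ we find
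\begin{align}
GY^{2}&=c_{1}-2cP,&\delta P&=2P^{2}+(k-3c)P+c_{1},\nonumber\\
\delta\log N&=2k-2F_{2}-b_{2},&\delta\log|\sigma|&=e_{2}(\log|S|)+2F_{2}-b_{2}.\label{sub}
\end{align}
The condition $YZ_{2}'=0$ becomes
\begin{equation}
2N=2Pp_{2}+Pb_{2}+GY^{2}=c_{1}-2P^{2}+\sigma P(\Gamma_{2}-P).\label{N}
\end{equation}
We now act on (\ref{N}) with $\delta+b_{2}+2F_{2}-2k$, which annihilates $N$. The terms quadratic in $\sigma$ cancel, and we are left with
\begin{equation}
\sigma\,(6P^{3}+\dots)+8cP^{2}-8c_{1}P+e_{2}(c_{1})+2(c-k)c_{1}=0.\label{cubic}
\end{equation}
The dots stand for a polynomial in $P$ of degree at most two with static coefficients.

This forces $P$ to be static. Indeed, suppose $P'\neq0$. Then a rational relation for $P$ with static coefficients must hold identically in $P$. If $c\equiv0$, then $c_{1}\equiv0$ and (\ref{cubic}) reduces to $6P^{3}+\dots=0$, which is impossible. If $c\neq0$, then $\sigma$ is a rational function of $P$ which behaves like $-4c/(3P)$ for large $P$. In the last equation of (\ref{sub}) the left-hand side is then $-2P+O(1)$ and the right-hand side is $-4P+O(1)$, which is again impossible.

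Thus $P$, $p_{2}$ and $GY^{2}$ are static. From $p_{2}'=0$ we get $N=Pp_{2}$, and (\ref{N}) reduces to $Pb_{2}=-GY^{2}$. The $(1,2)$ components of (\ref{Dp}) and (\ref{DZ}) show that
\[
e_{1}(p_{2})=-F_{1}p_{2}-\Gamma_{2}p_{1},\qquad e_{1}(c)=-F_{1}c+GXY-\Gamma_{2}Z_{1}
\]
are static as well. Put $\theta=X/Y$. By (\ref{F1}) we have, up to static terms,
\[
F_{1}=-\Gamma_{2}\theta,\qquad p_{1}=(P-\Gamma_{2})\theta,\qquad Z_{1}=(2P-\Gamma_{2})\theta.
\]
Since $Z_{1}'\neq0$, we have $\theta'\neq0$. The coefficients of $\theta$ must therefore vanish:
\[
\Gamma_{2}(p_{2}-P+\Gamma_{2})=0,\qquad GY^{2}+\Gamma_{2}(p_{2}-P+\Gamma_{2})=0.
\]
These give in turn $G=0$, $b_{2}=0$, $\Gamma_{2}=P\neq0$ and $p_{2}=0$. This contradicts $Pp_{2}=N>0$. Hence the flow is aligned in all cases.

\section{Reduction to two variables}

For an aligned flow the direction $e=v/V$ is static by (\ref{vp}) and geodesic by (\ref{Dv}). It is hypersurface-orthogonal because $\phi nv=-D\phi'$. Locally we therefore have $e=ds$ and $h=ds^{2}+h_{s}$, with $\phi=\phi(\eta,s)$. From now on $p$ denotes the single component $\partial_{s}\log\phi$, and the index 1 refers to $e$.

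Let $k_{AB}=D_{A}e_{B}$ be the second fundamental form of the surfaces $s=\mbox{const}$, with trace $K$ and trace-free part $\hat k$, and let $\KK$ be their Gauss curvature. Equation (\ref{e1}) becomes
\begin{equation}
p_{s}=-p^{2}-r_{11}+nV^{2}+\beta,\qquad p\,k_{AB}=\beta h_{AB}-r_{AB}.\label{red}
\end{equation}
Denoting the trace-free part of $r_{AB}$ by $\hat r$, the curvature of $h$ is given by
\begin{gather}
2r_{11}=-K_{s}-\tfrac12K^{2}-|\hat k|^{2},\qquad2\hat r^{A}{}_{B}=-(\partial_{s}+K)\hat k^{A}{}_{B},\label{ric}\\
\tau-2r_{11}=\KK-\tfrac14K^{2}+\tfrac12|\hat k|^{2}.\label{gauss}
\end{gather}
Up to this point the section has used alignment only.

For irrotational dust $w$ is parallel to $e$, so $\beta$ depends on $(\eta,s)$ alone. By (\ref{e2})--(\ref{e4}) and (\ref{red}) the same is true of $n$, $V$, $\tau$, $r_{11}$ and $\kappa$. The tangential part of (\ref{Dv}) is $nVk_{AB}=-\psi E_{AB}-\kappa h_{AB}$. Its trace shows that $K=K(s)$, and then $|\hat k|$ and $\KK$ depend on $s$ alone by (\ref{ric}) and (\ref{gauss}). Comparing its trace-free part with $p\hat k=-\hat r$ gives
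\[
(nV-\psi p)\hat k=\psi_{s}\hat k=0.
\]

Suppose that $\hat k\neq0$. Then $\psi=\psi(\eta)$, with $\psi'\neq0$ by assumption. By (\ref{e2}), $p$ is static and $nV=\psi p$, so $p\neq0$. By (\ref{red}), $\beta$ and $nV^{2}$ are static, and hence $n=n_{0}(s)\psi^{2}$. Equation (\ref{e3}) reads $\psi'=(1-n_{0})\psi^{2}+\beta$, so $n_{0}$ and $\beta$ are constants. The $\eta$-derivative of (\ref{e4}) is
\[
(\tfrac23n_{0}-1)\psi'+\lambda a^{2}=0.
\]
Since $a$ depends on $s$, we conclude that $\lambda=0$ and $n_{0}=3/2$, so $V=2p/(3\psi)$. Equations (\ref{geo}), (\ref{e4}) and (\ref{red}) now give
\[
p_{s}=\frac32\beta-\frac13p^{2},\qquad\tau=6\beta-\frac53p^{2},\qquad r_{11}=-\frac{\beta}{2},\qquad K=\frac53p-\frac{9\beta}{2p}.
\]
Inserting these into the first equation of (\ref{ric}), we arrive at
\[
|\hat k|^{2}=-\frac56\Big(p-\frac{9\beta}{2p}\Big)^{2},
\]
which contradicts $\hat k\neq0$.

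\section{Geometries with spherical, plane or hyperbolic symmetry}

There remains the case $\hat k=0$. Here $h=ds^{2}+\ell^{2}(s)d\Sigma^{2}$, where $d\Sigma^{2}$ has constant curvature $\epsilon$, and $r=r_{0}h+S\,e\otimes e$ with $S\neq0$. In comoving coordinates the spacetime metric is
\[
-dt^{2}+B^{2}d\chi^{2}+R^{2}d\Sigma^{2},\qquad R=a\ell.
\]
Put $\EE=R_{\chi}/B$ and $j=\mu R^{2}/2=\nu\ell^{2}$, and let a dot denote $\partial_{t}$. The standard dust equations for this metric \cite{Ell,SKM} state that $\EE$, $jB$ and the mass function $M$ depend on $\chi$ alone, where
\begin{equation}
\dot R^{2}=\EE^{2}-\epsilon+\frac{2M}{R}+\lambda R^{2},\qquad\ddot R=-\frac{M}{R^{2}}+\lambda R,\qquad M_{\chi}=jR_{\chi}.\label{ltb}
\end{equation}
If $R_{\chi}\equiv0$, the Hamiltonian constraint is $j=R\dot R\dot B/B+M/R-\lambda R^{2}$.

In the variables of the previous section we have
\[
\EE^{2}-\dot R^{2}=\ell^{2}\big((\tfrac12K-p)^{2}-\psi^{2}\big),\qquad\beta=r_{0}+\tfrac12pK,\qquad\frac{\epsilon}{\ell^{2}}=\tfrac14K^{2}+r_{0}-S.
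\]
Together with (\ref{e4}) these give $3M/R=(\nu-S)\ell^{2}$. Thus
\[
W:=j-3M/R=S\ell^{2}
\]
is a nonvanishing function of $s$ alone.

\paragraph{The case $R_{\chi}\equiv0$.}
Here $M$ is constant, $P:=\psi V=p-K/2$, and $\dot R=\ell\psi/\gamma$. In the coordinates $(R,s)$ equation (\ref{e2}) becomes
\[
R\,\partial_{R}P=\tfrac12K+P-jP/\dot R^{2}.
\]
Evaluating $R\dot R\dot W$ once from $W=W(s)$ and once from the dust equations, we find
\[
\Pi:=\ell^{2}W_{s}P=-W^{2}-(5W+3\epsilon)M/R-\lambda WR^{2}.
\]
Therefore
\[
\Big(\frac{2M}{R}-\epsilon+\lambda R^{2}\Big)\big(R\,\partial_{R}\Pi-\Pi-\tfrac12K\ell^{2}W_{s}\big)+\Big(W+\frac{3M}{R}\Big)\Pi=0
\]
holds identically in $R$. The coefficients of $R^{4}$ and $R^{-2}$ give $\lambda=0$ and $(5W+3\epsilon)M=0$. Then $\Pi=-W^{2}\neq0$, so that $W_{s}\neq0$, $M=0$, and $P$ is static. It follows that $D\psi=-p'=0$ and that $\psi^{2}=P^{2}-\epsilon/\ell^{2}$ is static. This contradicts $d\psi\neq0$.

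\paragraph{The case $R_{\chi}\neq0$.}
If $\dot R\equiv0$, then (\ref{ltb}) gives $M=\lambda R^{3}$ and $W=0$. So $\dot R\neq0$, and $(R,M)$ are coordinates, in which
\[
t=\int\frac{dR}{\dot R},\qquad j=-\frac{1}{\dot R\,t_{M}}.
\]
The vector $\xi$ is a Killing vector of the two-metric
\[
\check g=R^{-2}(-dt^{2}+B^{2}d\chi^{2})=\ell^{-2}(-d\eta^{2}+ds^{2}).
\]
Hence both $\zeta=-3/W$ and
\begin{equation}
\Phi=\check g^{-1}(d\zeta,d\zeta)=R^{2}\left[\EE^{2}(\zeta_{R}+j\zeta_{M})^{2}-\dot R^{2}\zeta_{R}^{2}\right]\label{Phi}
\end{equation}
are functions of $s$, so that
\begin{equation}
\zeta_{R}\Phi_{M}-\zeta_{M}\Phi_{R}=0.\label{jac}
\end{equation}
All these functions are analytic in $R$ and smooth in $M$. For $M$ in a small interval, (\ref{jac}) therefore persists under continuation in the complex $R$-plane. We continue to a neighbourhood of $R=0$, where $t=t_{B}(M)+\int_{0}^{R}dR/\dot R$ with a possibly complex function $t_{B}$.

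The path can be chosen so that $t_{B}$ is not constant. To see this, put $f=(\EE^{2}-\epsilon)M^{-2/3}$. If $f$ and $t_{B}$ are both constant, then $R/M^{1/3}$ depends on $t$ alone and $W=0$. If $f$ is not constant, a detour around a simple zero of $\dot R^{2}$ changes $t_{B}$ by
\[
T(f)=2\int_{0}^{\alpha_{*}}\frac{d\alpha}{\sqrt{2/\alpha+f+\lambda\alpha^{2}}},
\]
where $\alpha_{*}$ is a zero of the radicand. For $f\to-\infty$ and the smallest positive zero, $T\sim2\pi|f|^{-3/2}$. Continuing this branch in $f$, avoiding the finitely many degenerate values, gives a detour for which $T$ is not constant. Then $t_{B}$ and $t_{B}\pm T$ cannot both be constant.

We may thus assume $dt_{B}/dM\neq0$. Put $x=R/M$, $j_{0}=-(\sqrt2\,dt_{B}/dM)^{-1}$ and $j_{1}=-\frac14(\EE^{2}-\epsilon)j_{0}$. We have the convergent expansions
\begin{align*}
j&=j_{0}x^{1/2}+j_{1}x^{3/2}-\tfrac13j_{0}^{2}x^{2}+O(x^{5/2}),\\
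\zeta&=x+\tfrac13j_{0}x^{5/2}+\tfrac13j_{1}x^{7/2}+O(x^{9/2}).
\end{align*}
Inserting them into (\ref{Phi}) and eliminating $x$ gives
\[
\Phi=-2\zeta+\epsilon\zeta^{2}-\tfrac83j_{0}\zeta^{5/2}-\EE^{2}j_{0}\zeta^{7/2}+\big(\tfrac56j_{0}^{2}-\lambda M^{2}\big)\zeta^{4}+O(\zeta^{9/2}).
\]
By (\ref{jac}) the coefficients do not depend on $M$. So $j_{0}$ and $\EE$ are constant, and $\lambda=0$.

It follows that $\dot R$, $j$ and $W$ depend on $x$ alone, first near $R=0$ and then, by continuation, on the original domain. The vector $R\partial_{R}+M\partial_{M}$ is therefore a homothety of the spacetime and a Killing vector of $\check g$. Like $\xi$, it annihilates the nonconstant function $W$. Two pointwise parallel Killing vectors differ by a constant factor, so $\xi$ is homothetic. This last contradiction proves (\ref{claim}).

\section{The self-similar solutions}

If $E\equiv0$, the spacetime is conformally flat, and conformally flat dust is locally FLRW \cite{SKM}. Otherwise $\psi$ is constant on an open set on which $E\neq0$. The constant is nonzero, since $\psi\equiv0$ would give $v=0$ by (\ref{e2}), and hence $E=0$.

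A prolongation argument shows that $\psi$ is then constant everywhere. The identity $L_{\xi}\mathsf{P}_{ab}=-\nabla_{a}\nabla_{b}\psi$ and (\ref{schouten}) imply
\[
Q_{ab}:=\nabla_{a}\nabla_{b}\psi+\lambda\psi g_{ab}=C(g_{ab}+3u_{a}u_{b})+2u_{(a}J_{b)}
\]
for some function $C$ and some $J$ orthogonal to $u$. By the Ricci identity, $\nabla_{[a}Q_{b]c}$ is linear in $d\psi$. In an orthonormal frame with $e_{0}=u$, its components $(i,j,j)$, $(i,0,0)$ and $(0,i,j)$ express
\[
e_{i}C,\qquad2e_{i}C+e_{0}J_{i},\qquad e_{i}J_{j}+\delta_{ij}e_{0}C
\]
linearly in terms of $d\psi$, $C$ and $J$. The commutators $[e_{0},e_{i}]C$ and $[e_{0},e_{1}]J_{1}$ then determine all derivatives of $e_{0}C$. Thus $(\lambda\psi,d\psi,C,J,e_{0}C)$ obeys a homogeneous linear ODE along every curve. It vanishes on any open set where $\psi$ is constant, so it vanishes everywhere. Hence $\xi$ is a proper homothety and $\Lambda=0$.

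Let us now find these solutions. We rescale $\xi$, reversing time if necessary, so that $\psi=1$. A homothety preserves $G_{ab}$, so $n$ and $v$ are static, as is $p$. The velocity $v$ cannot vanish on an open set, because mass conservation would make $\nu a$ static there. Where $v\neq0$ we have $Z'=0$, so the flow is aligned and (\ref{red})--(\ref{gauss}) apply. Equations (\ref{e2})--(\ref{e4}) and the second equation of (\ref{red}) give $n=p/V$, $\beta=n-1$, $\hat r=-p\hat k$ and
\[
\tau=\frac{4p}{V}+2pV-3-3p^{2},\qquad r_{11}=2p(V+V^{-1})-1-3p^{2}+pK.
\]
Let $\pm\varsigma$ be the eigenvalues of $\hat k$. The remaining equations are
\begin{equation}
\begin{aligned}
V_{s}&=(1-V^{2})(p/V-1),\\
p_{s}&=p\,(2p-K-V-V^{-1}),\\
K_{s}&=2+6p^{2}-2pK-\tfrac12K^{2}-4p(V+V^{-1})-2\varsigma^{2},\\
\varsigma_{s}&=(2p-K)\varsigma,
\end{aligned}\label{ss}
\end{equation}
together with the constraint
\begin{equation}
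\varsigma^{2}+\KK=(\tfrac12K-p)(\tfrac12K-3p)-1-2pV.\label{con}
\end{equation}

If $\varsigma\neq0$, the Codazzi equation shows that $\hat k$ is divergence-free on each surface $s=\mbox{const}$. Having constant norm, it is parallel, so the surfaces are flat. By (\ref{ric}) its eigendirections do not change with $s$. Altogether $a=\exp(\eta-\int p\,ds)$, and
\begin{equation}
\begin{aligned}
h&=ds^{2}+\ell^{2}d\Sigma^{2},&(\log\ell)_{s}&=\tfrac12K,&&\varsigma=0,\ \KK=\epsilon/\ell^{2},\\
\mbox{or}\quad h&=ds^{2}+\ell_{+}^{2}dx_{+}^{2}+\ell_{-}^{2}dx_{-}^{2},&(\log\ell_{\pm})_{s}&=\tfrac12K\pm\varsigma,&&\KK=0.
\end{aligned}\label{ssmetric}
\end{equation}

Conversely, take initial data with $p>0$, $0<V<1$ and $\varsigma\KK=0$ that satisfy (\ref{con}). Under (\ref{ss}) and $\KK_{s}=-K\KK$, the difference $\Delta$ of the two sides of (\ref{con}) obeys $\Delta_{s}=-K\Delta$, so the constraint is preserved. Reading the steps above backwards, we recover (\ref{e1})--(\ref{e4}) with $\mu=2p(1-V^{2})/(Va^{2})>0$. This completes the proof of Theorem 1.

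The first family in (\ref{ssmetric}) consists of the known self-similar Lema\^{\i}tre-Tolman solutions \cite{CaT} and their plane and hyperbolic analogues. The members of the second family with $\varsigma\neq0$ have $\hat r\neq0$, so they are not FLRW.

The self-similar case cannot occur on $I\times\Sigma$ with $\Sigma$ closed. The conserved rest mass, which is proportional to $\int_{\Sigma}\nu\gamma a\,dV_{h}$, would then vary like $e^{\eta}$.

\section{Admitting vorticity -- the timescape models}

We finally drop the assumption $w\wedge v=0$ and prove Theorem 2.

\paragraph{Factorizing conformal factor.}
Here $D\psi=0$, so $p$ is static and $nv=\psi p$. Suppose that $w\wedge v\neq0$ on an open set. The direction of $v$ is static, so the flow is aligned by (\ref{vp}), and (\ref{red})--(\ref{gauss}) hold. As in Section 3, $\beta$ and $nV^{2}$ are static, and
\[
\psi'=(1-n_{0}(x))\psi^{2}+\beta(x).
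\]
If $\psi$ were not constant, $\beta$ would be constant and $w=\beta D\log\phi$ would be parallel to $v$. So we may take $\psi=1$. Then $n$ and $V$ are static, and $\lambda=0$ by (\ref{e4}).

The system (\ref{ss}) now holds along every $s$-line, with $p=p(s)$. Since $\beta=p/V-1$ and $w\wedge v\neq0$, the functions $s$ and $V$ are independent. The first three equations of (\ref{ss}) express $K$ and $\varsigma^{2}$ as Laurent polynomials in $V$ with coefficients depending on $s$:
\[
K=-V^{-1}+O(1),\qquad2\varsigma^{2}=-pV^{-3}+O(V^{-2}).
\]
The fourth equation, $\partial_{s}\varsigma^{2}=2(2p-K)\varsigma^{2}$, must hold identically in $V$. But its left-hand side contains the term $\frac32p^{2}V^{-5}$, while its right-hand side is $O(V^{-4})$. This contradiction proves (a).

\paragraph{Homogeneous conformal factor at decoupling.}
Here $p=0$ on the slice $\eta=\eta_{E}$. By (\ref{e1}), $E$ equals the trace-free part of $nv\otimes v$ on this slice. Suppose that $E\neq0$ on an open subset of $\Sigma$. There $E=S(m\otimes m-h/3)$, with $v=Vm\neq0$ at $\eta=\eta_{E}$.

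We claim that the vorticity vanishes on this part of the slice. Otherwise $\omega_{A}\neq0$ near one of its points. By (\ref{cod1}) the trace-free part of $\omega_{A}v_{B}$ is static, and it vanishes at $\eta_{E}$. So $\omega_{A}v_{B}$ is a multiple of $\delta_{AB}$ of rank at most one, which forces $v_{B}=0$. Thus $v=Vm$ near the point, and (\ref{Dv}) gives $\Gamma=0$. On the slice (\ref{cod2}) then reduces to $(1-V^{2})w_{A}=0$, which contradicts $\omega_{A}\neq0$.

Vanishing vorticity is preserved along the flow lines of dust, so the dust is irrotational in a spacetime neighbourhood. By (\ref{claim}), $\psi$ is locally constant there. Equation (\ref{e2}) gives $nv=\psi p=0$ on the slice, again a contradiction.

Hence $E\equiv0$, so $h$ has constant curvature and $v=0$ at $\eta_{E}$. Equations (\ref{e2}) and (\ref{vp}) now form a homogeneous linear system for $(p,v)$ along each trajectory of $\xi$, with zero initial data. Therefore $p=v=0$ everywhere, which proves (b).

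\section*{Summary and Conclusion}

We have solved Einstein's equations for irrotational dust in the conformally static class, with no symmetry assumption and no condition on the relative motion of matter and observers. If $\Lambda\neq0$, or if the slices are closed, only FLRW models occur. Otherwise there are also the self-similar families (\ref{ssmetric}). Their density varies in a single spatial direction, so they cannot describe a web of voids and walls. In particular, the free function of three variables present in the linearized theory does not survive in the exact one.

For the proposal of \cite{Bal} the conclusion does not depend on the vorticity. With dust as the source, a temperature that is uniform on the decoupling slice stays uniform, and no flow relative to the radiation develops. A timescape must therefore give up either the exact form (\ref{metric}) or the single dust source.

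Two cases are not covered by our results. One is rotating dust with a conformal factor that satisfies neither hypothesis of Theorem 2. The other is a conformal Killing vector that is not hypersurface-orthogonal.

\end{document}
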